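\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[The iterated Carmichael $\lambda$-function by counting prime chains]
{The normal size of the iterated Carmichael $\lambda$-function by counting prime chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

If a residue modulo $n$ is raised to a fixed power over and over, the resulting
sequence eventually repeats, with a period dividing $\lambda(\lambda(n))$. Here
$\lambda(m)$ is Carmichael's function, the exponent of the group $(\Z/m\Z)^\times$.
Such sequences serve as pseudorandom number generators, so one would like to know how
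large $\lambda(\lambda(n))$ usually is.

Erd\H os, Pomerance, and Schmutz \cite{EPS} proved, in a sharper form, that
$\log(n/\lambda(n))$ has normal order $\log\log n\log\log\log n$. Martin and Pomerance
\cite{MP} showed that a second application of $\lambda$ multiplies this order by
$\log\log n$. They compare $\lambda(\lambda(n))$ with $\phi(\phi(n))$, where $\phi$ is
Euler's function, through several enumerations of the ways in which a prime power can
divide these numbers. This leads to an additive function, to which they apply the
Tur\'an--Kubilius inequality after estimating two moments with the
Bombieri--Vinogradov theorem and Brun's sieve for prime pairs. Harland \cite{H}
followed the same plan to prove their conjecture for the $k$th iterate $\lambda_k$, and
Kapoor \cite{K} used a similar analysis to compare $\lambda(\phi(n))$ with
$\lambda(\lambda(n))$. We know of no proof of the Martin--Pomerance theorem other than
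those in \cite{MP} and \cite{H}.

This paper gives a much shorter one. We show that $n/\lambda(\lambda(n))$ is close to
the product of a certain list of shifted primes divided by the least common multiple of
the same list. There is an exact formula for this quotient, and it takes the place of
the enumerations. One second-moment calculation then handles large and small prime
powers alike. We do not use the Bombieri--Vinogradov theorem, a sieve for prime pairs,
or the Tur\'an--Kubilius inequality. Our only tool that is not already among the
preliminaries of \cite{MP} is an elementary large sieve inequality.

We obtain the theorem as a mean value estimate. This contains Theorem~1 of \cite{MP}
together with the refinement stated after it.

\begin{theorem}\label{main}
Let $x$ be large and put $y=\log\log x$. Then
\begin{equation}\label{mean}
\sum_{n\le x}\Big|\log\frac n{\lambda(\lambda(n))}-y^2\log y\Big|~\ll~xy^2.
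\end{equation}
Consequently, if $\psi(n)\to\infty$, however slowly, then
\begin{equation}\label{normal}
\lambda(\lambda(n))~=~n\exp\big({-(\log\log n)^2}(\log\log\log n+O(\psi(n)))\big)
\end{equation}
on a set of asymptotic density $1$. In particular, $\log(n/\lambda(\lambda(n)))$ has
normal order $(\log\log n)^2\log\log\log n$.
\end{theorem}

The proof occupies Sections 2--5. In Section 6, which is not needed for
Theorem~\ref{main}, we check that the same argument also gives Harland's theorem.

\begin{theorem}\label{higher}
For each fixed $k\ge2$, with $x$ and $y$ as above,
\[
\sum_{n\le x}\Big|\log\frac n{\lambda_k(n)}-\frac{y^k\log y}{(k-1)!}\Big|~\ll_k~xy^k.
\]
\end{theorem}

\section{Notation, strategy, and standard estimates}

We may assume that $x$ is an integer, and we write $\E$ for the average over
$1\le n\le x$. The letters $p,r$ stand for primes not exceeding $x$, and $d$ stands for
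a prime power greater than $1$. As usual, $\Lambda$ is von Mangoldt's function and
$u^+=\max\{u,0\}$. Put
\[
\cP_m=\{p\le x\colon m\mid p-1\},\qquad
S(m,t)=\sum_{p\in\cP_m,\ p\le t}\frac1p,\qquad S(m)=S(m,x).
\]

To each $n\le x$ we attach lists $\cL_0,\cL_1,\dots$, in which repeated entries are
kept. The only entry of $\cL_0$ is $n$. We form $\cL_{j+1}$ by replacing each entry $m$
of $\cL_j$ with the numbers $p-1$, one for each distinct prime $p\mid m$. For example,
$n=91$ gives $\cL_1=(6,12)$ and $\cL_2=(1,2,1,2)$. Let $A_j$ be the product and $B_j$
the least common multiple of the entries of $\cL_j$, both being $1$ for an empty list.
Let $N_{j,d}$ be the number of entries divisible by $d$. Then
$\log A_j=\sum_d\Lambda(d)N_{j,d}$ and $\log B_j=\sum_d\Lambda(d)\min\{N_{j,d},1\}$, so
that
\begin{equation}\label{identity}
\log\frac{A_j}{B_j}~=~\sum_d\Lambda(d)(N_{j,d}-1)^+.
\end{equation}

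Our first step trades $n/\lambda(\lambda(n))$ for this quotient.

\begin{prop}\label{reduction}
We have $\displaystyle\E\,\Big|\log\frac n{\lambda(\lambda(n))}-\log\frac{A_2}{B_2}\Big|\ll y$.
\end{prop}

Call $(p,r)$ a \emph{chain over $d$} if $r\in\cP_d$ and $p\in\cP_r$. Since $N_{2,d}$
counts the chains over $d$ with $p\mid n$, its mean is about
\[
\mu_d~=~\sum_{r\in\cP_d}\sum_{p\in\cP_r}\frac1p~=~\sum_{r\in\cP_d}S(r).
\]
The second step shows that in \eqref{identity} we may replace $(N_{2,d}-1)^+$ by
$\mu_d$ when $d\le y^2$, and by $0$ when $d>y^2$. Accordingly, let
$M=\sum_{d\le y^2}\Lambda(d)\mu_d$.

\begin{prop}\label{concentration}
We have $\displaystyle\E\,\Big|\log\frac{A_2}{B_2}-M\Big|\ll y^2$.
\end{prop}

The last step evaluates $M$, which no longer involves $n$.

\begin{prop}\label{evaluation}
We have $M=y^2\log y+O(y^2)$.
\end{prop}

The cutoff $y^2$, and the insight that these chains supply the main term, are due to
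Martin and Pomerance. Indeed, $\sum_{d\le y^2}\Lambda(d)N_{2,d}$ is a slight variant of
their function $h(n)$.

\begin{proof}[Proof of Theorem \ref{main}]
The three propositions and the triangle inequality give \eqref{mean}. Hence, for any
$K>0$, all but $O(x/K)$ integers $n\le x$ satisfy
\[
\Big|\log\frac n{\lambda(\lambda(n))}-y^2\log y\Big|~\le~Ky^2.
\]
Take $K$ to be the least value of $\psi(n)$ for $\sqrt x<n\le x$, so that $K\to\infty$
with $x$. In this range $\log\log n=y+O(1)$, and so
$(\log\log n)^2\log\log\log n=y^2\log y+O(y\log y)$. Thus \eqref{normal} holds for all
but $O(\sqrt x+x/K)=o(x)$ integers $n\le x$.
\end{proof}

Here are all the outside results that we use. The estimates of Chebyshev and Mertens
give, for $z\ge2$,
\begin{equation}\label{cheb}
\sum_{d\le z}\Lambda(d)\ll z,\quad
\sum_{d\le z}\frac{\Lambda(d)}{\sqrt d}\ll\sqrt z,\quad
\sum_{d\le z}\frac{\Lambda(d)}{\phi(d)}=\log z+O(1),\quad
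\sum_{d>z}\frac{\Lambda(d)}{d^2}\ll\frac1z,
\end{equation}
and Mertens' theorem says that the reciprocals of the primes up to $z$ have sum
$\log\log z+C+O(1/\log z)$ for a constant $C$. The Brun--Titchmarsh inequality
$\pi(t;m,1)\ll t/(\phi(m)\log(t/m))$, valid for $t>m$ (see \cite{MV}), gives
$S(m)\ll y/\phi(m)$ by partial summation. Thus
\begin{equation}\label{BT}
S(m)~\ll~\frac ym\qquad\text{if $m$ has at most two distinct prime factors.}
\end{equation}
For very small moduli we use the formula of Norton \cite[Lemma, p.~699]{N} and
Pomerance \cite[Remark 1]{P}: uniformly for $m\ge2$ and $e\le t\le x$,
\begin{equation}\label{NP}
S(m,t)~=~\frac{\log\log t+O(\log m)}{\phi(m)}.
\end{equation}
Lastly, we use the large sieve in the form given by Bombieri and Davenport (see
\cite[Th\'eor\`eme 8]{B} or \cite[\S1]{FI}). If $Q,H$ are positive integers, $I$ is a
set of primes in $(Q,H]$, and the $a_p$ are any complex numbers, then
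\begin{equation}\label{LS}
\sum_{m\le Q}\log\frac Qm\sum_{\substack{\chi\bmod m\\ \chi\text{ primitive}}}
\Big|\sum_{p\in I}a_p\chi(p)\Big|^2~\ll~(H+Q^2)\sum_{p\in I}|a_p|^2.
\end{equation}
This inequality comes from the additive large sieve and Gauss sums, with no input from
$L$-functions.

\section{The reduction to a product over a least common multiple}

\begin{lemma}\label{sandwich}
For every $j\ge0$ we have $B_j\mid\lambda_j(n)$ and $\lambda_j(n)/B_j\le n/A_j$, where
$\lambda_0(n)=n$. Consequently,
\[
0~\le~\log\frac n{\lambda_j(n)}-\log\frac{A_j}{B_j}~\le~\log\frac n{A_j}.
\]
\end{lemma}

\begin{proof}
If $b\mid c$, then reduction maps $(\Z/c\Z)^\times$ onto $(\Z/b\Z)^\times$. The kernel
has order at most $c/b$ and contains every $\lambda(b)$th power. This gives the
well-known facts (compare \cite{FPS})
\begin{equation}\label{group}
\lambda(b)\mid\lambda(c),\qquad \lambda(c)/\lambda(b)\le c/b.
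\end{equation}

We use induction on $j$, the case $j=0$ being trivial. Let $\rad m$ be the product of
the distinct primes dividing $m$. Take $b=\rad B_j$ and $c=\lambda_j(n)$, so that
$b\mid c$ and $\lambda(b)=\lcm\{p-1\colon p\mid B_j\}=B_{j+1}$. By \eqref{group} we
have $B_{j+1}\mid\lambda_{j+1}(n)$. Every prime power dividing $B_j$ divides an entry
of $\cL_j$, whence
\[
\frac{B_j}b~\le~\prod_{m\in\cL_j}\frac m{\rad m}~\le~\frac{A_j}{A_{j+1}}.
\]
By \eqref{group} and the induction hypothesis,
\[
\frac{\lambda_{j+1}(n)}{B_{j+1}}~\le~\frac{\lambda_j(n)}{B_j}\cdot\frac{B_j}b
~\le~\frac n{A_j}\cdot\frac{A_j}{A_{j+1}}~=~\frac n{A_{j+1}}.
\]
This completes the induction. The difference displayed in the lemma equals
$\log(n/A_j)-\log(\lambda_j(n)/B_j)$, so the last assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Put $w(p)=\log(p/(p-1))$ and $w(p^a)=\log p$ for $a\ge2$. Then $\sum_d w(d)/d\ll1$, and
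$\log\big(m/\prod_{p\mid m}(p-1)\big)=\sum_{d\mid m}w(d)$. Summing over the entries $m$
of $\cL_j$, we get
\begin{equation}\label{loss}
\log\frac{A_j}{A_{j+1}}~=~\sum_{d\le x}w(d)N_{j,d}.
\end{equation}
Now $A_0=n$, while $\E N_{0,d}\le1/d$ and $\E N_{1,d}\le S(d)\ll y/d$. Hence
$\E\log(n/A_2)\ll y$, and the proposition follows from Lemma~\ref{sandwich}.
\end{proof}

\section{Large and small prime powers}\label{moments}

\begin{proof}[Proof of Proposition \ref{concentration}]
Fix $d$ and write $N=N_{2,d}$ and $\mu=\mu_d$. By \eqref{BT} we have
$\mu\ll yS(d)\ll y^2/d$. The proportion of $n\le x$ divisible by a given $m$ lies
between $1/m-1/x$ and $1/m$, and there are at most $\sum_{r\in\cP_d}x/r=xS(d)$ chains
over $d$. Therefore
\begin{equation}\label{first}
0~\le~\mu-\E N~\le~S(d)~\ll~y/d.
\end{equation}
Next, $N(N-1)$ counts ordered pairs of distinct chains $(p,r)$, $(p',r')$ over $d$ with
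$p\mid n$ and $p'\mid n$. The pairs with $p\ne p'$ contribute at most $\mu^2$ to its
mean. If $p=p'$, then $r\ne r'$ and $p\in\cP_{rr'}$. So by \eqref{BT},
\begin{equation}\label{second}
\E\,N(N-1)~\le~\mu^2+\sum_{\substack{r,r'\in\cP_d\\ r\ne r'}}S(rr')
~=~\mu^2+O\big(yS(d)^2\big)~=~\mu^2+O(y^3/d^2).
\end{equation}
From \eqref{first} and \eqref{second} we obtain, as in Tur\'an's argument \cite{T},
\[
\E(N-\mu)^2~=~\big(\E\,N(N-1)-\mu^2\big)+\E N+2\mu(\mu-\E N)
~\ll~\frac{y^2}d+\frac{y^3}{d^2}.
\]

For $d\le y^2$ we use $|(N-1)^+-\mu|\le1+|N-\mu|$ and the Cauchy--Schwarz inequality.
For $d>y^2$ we use $(N-1)^+\le N(N-1)$, whose mean is $O(y^4/d^2)$ by \eqref{second}.
Thus \eqref{identity} and \eqref{cheb} give
\[
\E\,\Big|\log\frac{A_2}{B_2}-M\Big|
~\ll~\sum_{d\le y^2}\Lambda(d)\Big(1+\frac y{\sqrt d}+\frac{y^{3/2}}d\Big)
+\sum_{d>y^2}\Lambda(d)\frac{y^4}{d^2}~\ll~y^2.\qedhere
\]
\end{proof}

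\section{The size of $M$}\label{size}

One expects $S(r,t)$ to be close to $(\log\log t-\log\log r)/r$. Martin and Pomerance
\cite[\S7]{MP} point out that a uniform asymptotic formula of this kind would be
helpful, but appears hard and may be false. A weak mean-square version is enough for
us. The bound below saves a single factor of $y$ over what \eqref{BT} gives directly.

\begin{lemma}\label{meansquare}
Uniformly for $e\le t\le x$,
\[
\sum_{r\le t}r\Big(S(r,t)-\frac{\log\log t-\log\log r}r\Big)^2~\ll~y^2.
\]
\end{lemma}

\begin{proof}
We work with the norm $\|g\|=\big(\sum_{r\le t}r|g(r)|^2\big)^{1/2}$. For $j\ge1$, let
$I_j$ be the set of primes $p\le t$ in $(16^j,16^{j+1}]$. Let $z_r$ be the least power
of $16$ that is at least $r^4$, so that $r^4\le z_r\le r^8$. The primes in $(z_r,t]$
are those in the sets $I_j$ with $2^j\ge r$. By orthogonality of the characters modulo
$r$,
\[
S(r,t)~=~\frac1{r-1}\sum_{z_r<p\le t}\frac1p+U(r)+\sum_{1\le j\le\log t}D_j(r),
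\]
where $U(r)=S(r,\min\{t,z_r\})$ and
\[
D_j(r)=\frac1{r-1}\sum_{\substack{\chi\bmod r\\ \chi\ne\chi_0}}\,
\sum_{p\in I_j}\frac{\chi(p)}p\quad\text{if }r\le2^j,\qquad
D_j(r)=0\quad\text{if }r>2^j.
\]

By Mertens' theorem, $\sum_{z_r<p\le t}1/p=\log\log t-\log\log r+O(1)$. This holds even
when $z_r>t$, since then $r\le t\le r^8$. So the first term differs from
$(\log\log t-\log\log r)/r$ by $O(1/r+y/r^2)$, an error of norm $O(y)$.

We have $rU(r)\ll y$ by \eqref{BT}. Also, $p-1$ has at most seven prime factors $r$
with $r^8\ge p$. Hence
\[
\|U\|^2~\ll~y\sum_{r\le t}U(r)~\le~y\sum_{p\le t}\frac7p~\ll~y^2.
\]

Finally, the $r-2$ nonprincipal characters modulo $r$ are primitive. Apply the
Cauchy--Schwarz inequality, and then \eqref{LS} with $Q=4^j$ and $H=16^{j+1}$. Since
$\log(Q/r)\ge j\log2$ for $r\le2^j$, we find that
\[
\|D_j\|^2~\le~\sum_{r\le2^j}\sum_{\substack{\chi\bmod r\\ \chi\ne\chi_0}}
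\Big|\sum_{p\in I_j}\frac{\chi(p)}p\Big|^2
~\ll~\frac{16^j}j\sum_{p\in I_j}\frac1{p^2}
~\le~\frac1j\sum_{p\in I_j}\frac1p~\ll~\frac1{j^2}.
\]
Thus $\sum_{j\le\log t}\|D_j\|\ll y$, and the triangle inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{evaluation}]
Put $f(r)=\sum_{d\le y^2,\ d\mid r-1}\Lambda(d)$, so that $M=\sum_rf(r)S(r)$ and
$f(2)=0$. We need two routine estimates for $f$ (similar ones appear in \cite{K}). By
\eqref{NP} and \eqref{cheb}, for $e\le t\le x$ we have
\begin{equation}\label{fone}
F(t):=\sum_{r\le t}\frac{f(r)}r~=~\sum_{d\le y^2}\Lambda(d)S(d,t)
~=~2\log y\cdot\log\log t+O(y).
\end{equation}
Two prime powers are coprime unless one divides the other, and
$\sum_{d'\mid d}\Lambda(d')=\log d$. So by \eqref{BT} and \eqref{cheb},
\begin{equation}\label{ftwo}
\begin{split}
\sum_r\frac{f(r)^2}r~&=~\sum_{d,d'\le y^2}\Lambda(d)\Lambda(d')S(\lcm\{d,d'\})\\
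&\ll~y\Big(\sum_{d\le y^2}\frac{\Lambda(d)}d\Big)^2
+y\sum_{d\le y^2}\frac{\Lambda(d)\log d}d~\ll~y\log^2y.
\end{split}
\end{equation}
The Cauchy--Schwarz inequality, Lemma \ref{meansquare} with $t=x$, and \eqref{ftwo} now
give
\[
M~=~\sum_r\frac{f(r)}r(y-\log\log r)+O(y^{3/2}\log y)
~=~\int_e^xF(t)\,\frac{dt}{t\log t}+O(y^{3/2}\log y).
\]
By \eqref{fone}, the integral is $y^2\log y+O(y^2)$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Higher iterates}

\begin{proof}[Proof of Theorem \ref{higher}]
Implied constants may now depend on $k$. Call $(p_1,\dots,p_j)$ a \emph{$j$-chain over
$m$} if $p_j\in\cP_m$ and $p_i\in\cP_{p_{i+1}}$ for $1\le i<j$. Thus for $j\ge1$, the
number $N_{j,d}$ counts the $j$-chains over $d$ with $p_1\mid n$. Let $S_j(m)$ be the
sum of $1/p_1$ over all $j$-chains over $m$. As in \cite{H}, we apply \eqref{BT} to
$p_1,p_2,\dots$ in turn, obtaining
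\[
S_j(m)~\ll~y^j/m\qquad(1\le j\le k)
\]
whenever $m$ has at most two distinct prime factors. We now repeat our three steps.

First, $\E N_{j,d}\ll y^j/d$ for $0\le j\le k$. So \eqref{loss} and
Lemma~\ref{sandwich} give
\begin{equation}\label{stepone}
\E\,\Big|\log\frac n{\lambda_k(n)}-\log\frac{A_k}{B_k}\Big|~\ll~y^{k-1}.
\end{equation}

Second, put $N=N_{k,d}$ and $\mu=S_k(d)$. There are at most $xS_{k-1}(d)$ $k$-chains
over $d$, so $0\le\mu-\E N\ll y^{k-1}/d$. Pairs of $k$-chains with $p_1\ne p_1'$
contribute at most $\mu^2$ to $\E\,N(N-1)$. If two $k$-chains first differ in place
$i+1$, where $1\le i<k$, then their common initial part is an $i$-chain over
$p_{i+1}p'_{i+1}$. Such pairs therefore contribute
$\ll y^iS_{k-i}(d)^2\ll y^{2k-1}/d^2$. As in Section~\ref{moments}, it follows that
\[
\E\,N(N-1)~\le~\mu^2+O\Big(\frac{y^{2k-1}}{d^2}\Big),\qquad
\E(N-\mu)^2~\ll~\frac{y^k}d+\frac{y^{2k-1}}{d^2}.
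\]
With $M_k=\sum_{d\le y^k}\Lambda(d)S_k(d)$, we deduce from \eqref{identity} that
\begin{equation}\label{steptwo}
\E\,\Big|\log\frac{A_k}{B_k}-M_k\Big|
\ll\sum_{d\le y^k}\Lambda(d)\Big(1+\frac{y^{k/2}}{\sqrt d}+\frac{y^{k-1/2}}d\Big)
+\sum_{d>y^k}\Lambda(d)\frac{y^{2k}}{d^2}\ll y^k.
\end{equation}

Third, define
\[
f_1(p)=\sum_{d\le y^k,\ d\mid p-1}\Lambda(d),\qquad
f_{j+1}(p)=\sum_{r\mid p-1}f_j(r),\qquad
F_j(t)=\sum_{p\le t}\frac{f_j(p)}p,
\]
so that $M_k=F_k(x)$ and $f_j(2)=0$. We claim that for $1\le j\le k$ and $e\le t\le x$,
\[
F_j(t)=\frac k{j!}(\log\log t)^j\log y+O(y^j),\qquad
\sum_p\frac{f_j(p)^2}p\ll y^{2j-1}\log^2y.
\]
For $j=1$ these are \eqref{fone} and \eqref{ftwo} with the cutoff $y^k$ in place of
$y^2$. Suppose that they hold for some $j<k$. Then Lemma~\ref{meansquare} and the
Cauchy--Schwarz inequality give
\[
F_{j+1}(t)~=~\sum_{r\le t}f_j(r)S(r,t)
~=~\int_e^tF_j(u)\,\frac{du}{u\log u}+O(y^{j+1/2}\log y),
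\]
while \eqref{BT} gives
\[
\sum_p\frac{f_{j+1}(p)^2}p=\sum_{r,r'}f_j(r)f_j(r')S(\lcm\{r,r'\})
\ll yF_j(x)^2+y\sum_r\frac{f_j(r)^2}r\ll y^{2j+1}\log^2y.
\]
Both claims follow for $j+1$. In particular $M_k=y^k\log y/(k-1)!+O(y^k)$, which
together with \eqref{stepone} and \eqref{steptwo} proves the theorem.
\end{proof}

\end{document}
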